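\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Ring isomorphisms: a short proof]{Ring isomorphisms of
Murray--von Neumann algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayupov and Kudaybergenov that every
ring isomorphism between Murray--von Neumann algebras of type II$_1$ is
similar to a real $\ast$-isomorphism. Real-linearity and continuity are not
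needed in the proof and follow from it.
\end{abstract}

\maketitle

\section{Introduction}

For a von Neumann algebra $\cM$ we write $P(\cM)$ for its projection lattice,
and $S(\cM)$ and $LS(\cM)$ for the $\ast$-algebras of measurable and of locally
measurable operators affiliated with it. The two algebras coincide when $\cM$
is finite.

Extending a theorem of von Neumann, M.~Mori \cite{Mori20} showed that, in the
absence of summands of types I$_1$ and I$_2,$ every lattice isomorphism
$P(\cM)\to P(\cN)$ comes from a ring isomorphism $LS(\cM)\to LS(\cN).$ This led
him to the following problem.

\begin{ques}\label{ques}
How can one describe all ring isomorphisms between $LS(\cM)$ and $LS(\cN)$?
\end{ques}

For types I$_\infty$ and III he proved that they are all similar to real
$\ast$-isomorphisms \cite[Theorem B]{Mori20}. This fails for finite type I
algebras, as a discontinuous automorphism of the field $\mathbb{C}$ already
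shows. Mori conjectured that it holds in type II. The type II$_1$ case was
settled by Sh.~Ayupov and K.~Kudaybergenov \cite[Theorem 1.4]{AK}. Their theorem
is an input to the later papers \cite{AK2, Ghosh, Mori23}, the last of which
settles type II$_\infty.$ We know of no proof other than the original one.

That proof has four stages. A diagonal argument shows that a ring isomorphism
$\Phi$ is real-linear. A second one, combined with the closed graph theorem,
shows that $\Phi$ is continuous in measure. Continuity is then used in a
maximality argument for operators, applied to both $\Phi$ and $\Phi^{-1},$ to
obtain an isomorphism between large bounded corners. Finally, the structure
theorem for algebra isomorphisms of von Neumann algebras \cite{Okayasu} is
applied to these corners, and the result is extended by $2\times2$ matrix
computations.

In the present paper we show that most of this can be omitted. The main
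observation is that the maximality argument can be run on orthogonal families
of projections, where it requires no continuity at all. It can therefore come
first, and a single diagonal argument then leads directly to a bounded corner.
One corner, however small, is enough, and no bound for $\Phi^{-1}$ is needed.

The paper is arranged as follows. Section 2 collects the standard facts that
the proof takes for granted. In Section 3 we prove the following statement, in
which $l(y)$ denotes the left support of $y.$

\begin{theorem}\label{corner}
Let $\cM,$ $\cN$ be type II$_1$ von Neumann algebras and let
$\Phi:S(\cM)\to S(\cN)$ be a ring isomorphism. There is a non-zero projection
$p\in\cM$ such that $x\mapsto\Phi(x)\,l(\Phi(p))$ maps the unit ball of $p\cM p$
into a norm bounded subset of $\cN.$
\end{theorem}

In Section 4 we deduce the answer to Question~\ref{ques} in type II$_1.$

\begin{theorem}[Ayupov--Kudaybergenov]\label{main}
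Let $\cM,$ $\cN$ be type II$_1$ von Neumann algebras and let
$\Phi:S(\cM)\to S(\cN)$ be a ring isomorphism. Then
$$
\Phi(x)=a\Psi(x)a^{-1},\qquad x\in S(\cM),
$$
where $a\in S(\cN)$ is positive and invertible, and $\Psi:S(\cM)\to S(\cN)$ is a
real $\ast$-isomorphism which maps $\cM$ onto $\cN.$
\end{theorem}

The first two stages of the original proof, \cite[Theorems 1.2 and 1.3]{AK},
become a consequence.

\begin{corollary}\label{cont}
Every such $\Phi$ is real-linear and continuous in the local measure topology.
\end{corollary}

Several ideas below are borrowed. The corner maps $\Phi_p,$ and the plan of
passing through a bounded corner, come from \cite[Section 5]{AK}.
Lemmas~\ref{small} and~\ref{large} replace \cite[Lemma 5.2]{AK}, and are in the
spirit of the exhaustion behind Nikishin's theorem \cite{Nikishin}. The device of
summing a series whose tails are annihilated by a dyadic system is adapted from
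\cite[Sections 3 and 4]{AK}; see \cite{BKS} for the related problem on
derivations. Lemma~\ref{VZ} is a theorem of Vasilescu and Zsid\'o \cite{VZ}, of
which we include a proof. Spreading an operator out from a corner by partial
isometries, as in Lemma~\ref{local}, is a standard step; compare
\cite[Lemma 5.3]{AK} and \cite[Section 3]{Mori23}.

\section{Preliminaries}

\subsection{Isomorphisms of $\ast$-algebras}

A \emph{ring isomorphism} is an additive and multiplicative bijection. It is
automatically $\mathbb{Q}$-linear. It is a \emph{real $\ast$-isomorphism} if it
is also real-linear and commutes with the involution.

\subsection{von Neumann algebras}\label{vN}

Let $\cM$ be of type II$_1,$ with centre-valued dimension function $\Delta$ (see
\cite[Chapters 6 and 8]{KR}). Every projection of $\cM$ is the sum of two
orthogonal equivalent projections, and $\Delta(e)\le\Delta(f)$ implies
$e\precsim f.$ Every finite trace satisfies
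$\tau(e\vee f)+\tau(e\wedge f)=\tau(e)+\tau(f).$

For each non-zero $p\in P(\cM)$ there are a non-zero central projection $z$ and
elements
\begin{equation}\label{vi}
v_1,\dots,v_m\in p\cM\qquad\text{with}\qquad \sum_{i=1}^m v_i^\ast v_i=z.
\end{equation}
Indeed, choose $z\neq0$ and $m=2^n$ with $\Delta(p)\ge z/m.$ Repeated halving
splits $z$ into $m$ projections of dimension $z/m,$ and each of them is
equivalent to a subprojection of $p.$

\subsection{Murray--von Neumann algebras}\label{MvN}

For $\cM$ as above, $S(\cM)$ consists of all closed densely defined operators
affiliated with $\cM.$ We use the following facts (see \cite{Berber, Nel}). One
has $xS(\cM)=l(x)S(\cM),$ and $l(xe)\precsim e$ for $e\in P(\cM).$ A positive
element with support $\one$ is invertible. If central projections $z_\alpha$ form
a partition of $\one,$ then $S(\cM)=\prod_\alpha S(z_\alpha\cM).$

For a normal finite trace $\tau$ and $\varepsilon>0$ put
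$$
V(\tau,\varepsilon)=\{x\in S(\cM):\ \|xe\|\le\varepsilon\text{ for some }
e\in P(\cM)\text{ with }\tau(\one-e)\le\varepsilon\}.
$$
These sets form a base at zero for the \emph{local measure topology}, in which
$S(\cM)$ is a topological algebra. If $\cM$ has a faithful normal finite trace,
this is the \emph{measure topology}, and it is given by a complete translation
invariant metric $\rho.$ Norm convergence in $\cM$ implies convergence in
measure.

\subsection{The distribution function}

Let $\tau$ be a faithful normal finite trace on $\cN.$ For $y\in S(\cN)$ and
$\lambda>0$ let $d(y;\lambda)=\tau\left(\chi_{(\lambda,\infty)}(|y|)\right).$ Then
\begin{itemize}
\item[(d1)] $d(y;\lambda)\to0$ as $\lambda\to\infty;$
\item[(d2)] $d(y+y';2\lambda)\le d(y;\lambda)+d(y';\lambda);$
\item[(d3)] $d(byc;\lambda)\le d(y;\lambda)$ for contractions $b,c\in\cN;$
\item[(d4)] $d(y;\lambda)\ge\sum_i d(ye_i;\lambda)$ whenever the projections $e_i$
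are mutually orthogonal and $ye_i=e_iye_i$ for all $i.$
\end{itemize}
For (d1)--(d3) see \cite[Section 2]{FK}. Property (d4) follows from (d3), since
$y\sum_ie_i$ is the direct sum of the operators $ye_i.$

\subsection{Corners of a ring isomorphism}

From now on $\Phi:S(\cM)\to S(\cN)$ is a ring isomorphism and both algebras are
of type II$_1.$ For $p\in P(\cM)$ put $\wt p=l(\Phi(p)),$ so that
$\Phi(pS(\cM))=\wt pS(\cN).$ Projections correspond to principal right ideals,
bijectively and preserving order. Hence $p\mapsto\wt p$ is an order isomorphism
of $P(\cM)$ onto $P(\cN)$ (cf.\ \cite[Proposition 3.1]{Mori20}). In particular it
preserves arbitrary suprema and infima, and it sends $l(x)$ to $l(\Phi(x)).$
Since $\Phi(p)$ is an idempotent generating the right ideal $\wt pS(\cN),$
\begin{equation}\label{range}
\Phi(p)\wt p=\wt p,\qquad \wt p\,\Phi(y)=\Phi(y)\quad\text{for }y\in pS(\cM).
\end{equation}
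Define $\Phi_p(x)=\Phi(x)\wt p$ for $x\in pS(\cM)p.$ By \eqref{range},
\begin{equation}\label{module}
\Phi(xy)=\Phi_p(x)\Phi(y),\qquad x\in pS(\cM)p,\quad y\in pS(\cM),
\end{equation}
and $\Phi_p$ is a unital ring homomorphism from $pS(\cM)p$ into
$\wt pS(\cN)\wt p.$

\subsection{Reduction to algebras with faithful normal finite traces}
\label{red}

If $z\in P(\cM)$ is central, then $\Phi(z)$ is central, so $\Phi(z)=\wt z$ by
\eqref{range}. The same applies to $\Phi^{-1}.$ Thus $\Phi$ matches the central
projections of the two algebras, and maps $S(z\cM)$ onto $S(\wt z\cN).$ Every
non-zero central projection of a finite algebra dominates the support of a
non-zero normal finite trace. Using this first in $\cM$ and then in $\cN,$ we
find under any non-zero central projection of $\cM$ a non-zero central $z$ such
that both $z\cM$ and $\wt z\cN$ have faithful normal finite traces.

It suffices to prove Theorem~\ref{corner} for one such summand. Accordingly,
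until the proof of Theorem~\ref{main}, both $\cM$ and $\cN$ are assumed to have
faithful normal finite traces. The trace of $\cN$ is denoted by $\tau,$ and
$\tau(\one)=1.$

\section{Boundedness of ring isomorphisms on a corner}

Throughout this section we suppose that Theorem~\ref{corner} fails for $\Phi.$

Given $\lambda>0,$ call $p\in P(\cM)$ \emph{$\lambda$-bad} if some contraction
$x\in p\cM p$ satisfies $d(\Phi_p(x);\lambda)\ge\frac12\tau(\wt p).$

\begin{lemma}\label{small}
For each $\lambda>0,$ every non-zero $r\in P(\cM)$ dominates a non-zero
$\lambda$-bad projection.
\end{lemma}

\begin{proof}
By our supposition there is a contraction $x\in r\cM r$ with
$f=\chi_{(\lambda,\infty)}(|\Phi_r(x)|)\neq0.$ Since $f\le\wt r,$ we have
$f=\wt e$ for a non-zero projection $e\le r.$ Put $p=e\vee l(xe)\le r.$ Then $xe$
is a contraction in $p\cM p,$ and
$$
\wt p=f\vee l(\Phi(x)\Phi(e))=f\vee l(\Phi(x)f),
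$$
so $\tau(\wt p)\le2\tau(f).$ By \eqref{range},
$\Phi_p(xe)f=\Phi(x)f=\Phi_r(x)f.$ Hence (d3) gives
\[
d(\Phi_p(xe);\lambda)\ge d(\Phi_r(x)f;\lambda)=\tau(f)\ge\tfrac12\tau(\wt p).
\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
For all $q\in P(\cM)$ and $\lambda>0$ there is a contraction $x\in q\cM q$ with
$d(\Phi_q(x);\lambda)\ge\frac14\tau(\wt q).$
\end{lemma}

\begin{proof}
Take a maximal family $\{p_i\}$ of non-zero $\lambda$-bad subprojections of $q$
such that $p_ip_j=0$ and $\wt p_i\wt p_j=0$ for $i\ne j.$ Put $p=\sum_ip_i,$ so
that $\wt p=\sum_i\wt p_i.$ Define $r\le q-p$ by
$$
\wt r=\wt{q-p}\,\wedge\,(\wt q-\wt p).
$$
A non-zero $\lambda$-bad subprojection of $r$ could be added to the family, so
$r=0$ by Lemma~\ref{small}. Thus $\wt{q-p}$ and $\wt q-\wt p$ are subprojections
of $\wt q$ with zero infimum, whence $\tau(\wt{q-p})\le\tau(\wt p).$ Since
$\wt q=\wt p\vee\wt{q-p},$ we obtain $\tau(\wt q)\le2\tau(\wt p).$

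Choose contractions $x_i\in p_i\cM p_i$ showing that $p_i$ is $\lambda$-bad. Their
direct sum $x$ is a contraction in $q\cM q$ with $xp_i=x_i.$ By \eqref{range},
$$
\Phi_q(x)\wt p_i=\Phi(x)\Phi(p_i)\wt p_i=\Phi_{p_i}(x_i)
\in\wt p_iS(\cN)\wt p_i.
$$
Therefore (d4) yields
$d(\Phi_q(x);\lambda)\ge\frac12\sum_i\tau(\wt p_i)=\frac12\tau(\wt p)
\ge\frac14\tau(\wt q).$
\end{proof}

Now fix finite partitions $\cE_0=\{\one\},\cE_1,\cE_2,\dots$ of the unit of
$\cN,$ where $\cE_n$ is obtained by splitting each $e\in\cE_{n-1}$ into two
orthogonal equivalent projections $e'$ and $e''.$ Put
$$
f_n=\sum_{e\in\cE_{n-1}}e',\qquad n\ge1,
$$
and note that $\tau(f_n)=\frac12.$

\begin{lemma}\label{hump}
For all $n\ge1$ and $\lambda,\varepsilon>0$ there is $y\in S(\cN)$ such that
\begin{itemize}
\item[(i)] $(\one-f_n)yf_n=y,$ and $(\one-f_k)yf_k=0$ for $k<n;$
\item[(ii)] $d(y;\lambda)\ge\frac18;$
\item[(iii)] $\rho(\Phi^{-1}(y),0)\le\varepsilon.$
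\end{itemize}
\end{lemma}

\begin{proof}
Let $e\in\cE_{n-1}$ and $m\in\mathbb{N}.$ Apply Lemma~\ref{large} to the
projection $q$ with $\wt q=e'$ and to the number $m\lambda,$ and divide the
resulting contraction by $m.$ We get $x_{e,m}\in\cM$ with
$$
\|x_{e,m}\|\le\tfrac1m,\qquad \Phi(x_{e,m})e'\in e'S(\cN)e',\qquad
d(\Phi(x_{e,m})e';\lambda)\ge\tfrac14\tau(e').
$$
Fix a partial isometry $w\in\cN$ with $w^\ast w=f_n$ and $we'w^\ast=e''$ for all
$e\in\cE_{n-1},$ and set
$$
y_m=w\sum_{e\in\cE_{n-1}}\Phi(x_{e,m})e'\ \in\ \sum_{e\in\cE_{n-1}}e''S(\cN)e'.
$$
Then $(\one-f_n)y_mf_n=y_m.$ Also $y_m$ commutes with all members of
$\cE_{n-1},$ hence with $f_k$ for $k<n.$ So $y_m$ satisfies (i). By (d3) and (d4),
$d(y_m;\lambda)\ge d(w^\ast y_m;\lambda)\ge\frac14\tau(f_n)=\frac18.$ Finally,
$$
\Phi^{-1}(y_m)=\sum_{e\in\cE_{n-1}}\Phi^{-1}(w)\,x_{e,m}\,\Phi^{-1}(e')
$$
tends to zero in measure, because the sum is finite and the outer factors do
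not depend on $m.$ Take $y=y_m$ with $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
We choose numbers $\lambda_n$ and elements $y_n\in S(\cN)$ inductively. Given
$y_1,\dots,y_{n-1},$ use (d1) to find $\lambda_n\ge n$ with
$$
d(y_1+\dots+y_{n-1};\lambda_n)\le\tfrac1{16}.
$$
Then let $y_n$ be given by Lemma~\ref{hump} for $n,$ $\lambda=2\lambda_n$ and
$\varepsilon=2^{-n}.$ The series $x=\sum_n\Phi^{-1}(y_n)$ converges in measure in
$S(\cM).$

Fix $n.$ For $k>n$ we have $(\one-f_n)y_kf_n=0.$ We apply $\Phi^{-1}$ to these
equalities and sum them in $S(\cM),$ where multiplication is continuous:
$$
\Phi^{-1}(\one-f_n)\Big(x-\sum_{k\le n}\Phi^{-1}(y_k)\Big)\Phi^{-1}(f_n)=0.
$$
This identity involves only a finite sum, so applying $\Phi$ gives
$$
y_n=(\one-f_n)\Big(\Phi(x)-\sum_{k<n}y_k\Big)f_n.
$$
By (d3) and (d2),
$$
\tfrac18\le d(y_n;2\lambda_n)\le d(\Phi(x);\lambda_n)+\tfrac1{16}.
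$$
Since $\lambda_n\to\infty,$ this contradicts (d1) for the operator $\Phi(x).$
\end{proof}

\section{General form of ring isomorphisms}

The next lemma is due to Vasilescu and Zsid\'o \cite{VZ}; another proof is in
\cite{Miglioli}. The argument below is the usual one with an invariant uniformly
convex norm (cf.\ \cite[Proposition 2.3]{BFGM}).

\begin{lemma}\label{VZ}
Let $\cB$ be a von Neumann algebra with a faithful normal finite trace $\tau,$
and let $G$ be a group of invertible elements of $\cB$ with $\|g\|\le C$ for all
$g\in G.$ There is a positive invertible $k\in\cB$ such that $g^\ast kg=k$ for all
$g\in G.$
\end{lemma}

\begin{proof}
The set
$$
\cK=\{k\in\cB:\ C^{-2}\one\le g^\ast kg\le C^2\one\text{ for all }g\in G\}
$$
contains $\one$ and consists of positive invertible elements. It is convex,
bounded and weakly closed, hence complete for the norm
$\|k\|_2=\tau(k^\ast k)^{1/2}.$ Put $F(k)=\sup_{g\in G}\|g^\ast kg\|_2^2.$ Since
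$C^{-2}\|k\|_2\le\|g^\ast kg\|_2\le C^2\|k\|_2,$ the function $F$ is
$\|\cdot\|_2$-continuous, and the parallelogram law gives
$$
F\Big(\frac{k+k'}2\Big)+\frac{\|k-k'\|_2^2}{4C^4}\le\frac{F(k)+F(k')}2.
$$
So every minimizing sequence for $F$ in $\cK$ is Cauchy, and $F$ has exactly one
point of minimum in $\cK.$ The maps $k\mapsto g^\ast kg$ preserve $\cK$ and $F,$
and therefore fix this point.
\end{proof}

\begin{lemma}\label{local}
There are a non-zero central projection $z\in\cM$ and a positive $h\in S(\cN)$
with support $\wt z$ such that
\begin{equation}\label{inter}
h\Phi(x)=\Phi(x^\ast)^\ast h,\qquad x\in S(\cM).
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be given by Theorem~\ref{corner}. Then $\Phi_p$ maps the unitary group of
$p\cM p$ onto a bounded group in $\wt p\cN\wt p.$ Take $k\in\wt p\cN\wt p$ from
Lemma~\ref{VZ}. The unital ring homomorphisms
$$
x\mapsto k\Phi_p(x)k^{-1}\qquad\text{and}\qquad x\mapsto\Phi_p(x^\ast)^\ast
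$$
from $pS(\cM)p$ into $\wt pS(\cN)\wt p$ agree on unitaries (inverses are taken in
the corners). Every element of $p\cM p$ is a linear combination of unitaries with
rational coefficients, so they agree on $p\cM p.$ Every $x\in pS(\cM)p$ equals
$(xc)c^{-1},$ where $c=(p+|x|)^{-1}$ and $xc$ lie in $p\cM p.$ So they agree
everywhere:
\begin{equation}\label{kinter}
k\Phi_p(x)=\Phi_p(x^\ast)^\ast k,\qquad x\in pS(\cM)p.
\end{equation}

Choose $z$ and $v_1,\dots,v_m$ as in \eqref{vi}, and set
$$
h=\sum_{i=1}^m\Phi(v_i)^\ast k\,\Phi(v_i)\ge0.
$$
For $x\in S(\cM)$ put $x_{ij}=v_ixv_j^\ast\in pS(\cM)p.$ Since $z$ is central and
$v_iz=v_i,$ we have $v_ix=\sum_jx_{ij}v_j$ and $v_jx^\ast=\sum_ix_{ij}^\ast v_i.$ By
\eqref{module} and \eqref{kinter},
\begin{align*}
h\Phi(x)&=\sum_{i,j}\Phi(v_i)^\ast k\,\Phi_p(x_{ij})\Phi(v_j)
=\sum_{i,j}\big(\Phi_p(x_{ij}^\ast)\Phi(v_i)\big)^\ast k\,\Phi(v_j)\\
&=\sum_j\Phi(v_jx^\ast)^\ast k\,\Phi(v_j)=\Phi(x^\ast)^\ast h.
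\end{align*}
Clearly $h=h\wt z.$ If $e\le\wt z$ is a projection with $he=0,$ then
$\Phi(v_i)e=0$ for all $i,$ because $k$ is invertible in $\wt p\cN\wt p$ and
$\Phi(v_i)=\wt p\,\Phi(v_i).$ Hence $e=\sum_i\Phi(v_i^\ast)\Phi(v_i)e=0.$ Thus the
support of $h$ is $\wt z.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now $\cM$ and $\cN$ are arbitrary algebras of type II$_1.$ Take a maximal family
$\{z_\alpha\}$ of mutually orthogonal non-zero central projections of $\cM,$ for
each of which there is a positive $h_\alpha\in S(\cN)$ with support
$\wt z_\alpha$ satisfying \eqref{inter}. Then $\sum_\alpha z_\alpha=\one.$ Otherwise
Lemma~\ref{local}, applied to a summand under $\one-\sum_\alpha z_\alpha$ chosen as
in Subsection~\ref{red}, would enlarge the family. Hence
$\sum_\alpha\wt z_\alpha=\one,$ and the direct sum $h$ of the $h_\alpha$ is a
positive invertible element of $S(\cN)$ satisfying \eqref{inter}.

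Put $a=h^{-1/2}$ and $\Psi(x)=a^{-1}\Phi(x)a.$ Then $\Psi$ is a ring isomorphism,
and by \eqref{inter}
$$
\Psi(x^\ast)^\ast=h^{-1/2}\Phi(x^\ast)^\ast h^{1/2}
=h^{1/2}\Phi(x)h^{-1/2}=\Psi(x).
$$
Positive elements are those of the form $x^\ast x,$ so $\Psi$ and $\Psi^{-1}$
preserve order. In particular, for every rational $t>0,$
$$
x^\ast x\le t^2\one\quad\Longleftrightarrow\quad\Psi(x)^\ast\Psi(x)\le t^2\one.
$$
Thus $\Psi$ maps $\cM$ isometrically onto $\cN.$ It follows that the equality
$\Psi(t\one)=t\one$ extends from rational to real $t,$ and so $\Psi$ is
real-linear on $S(\cM).$ Therefore $\Psi$ is a real $\ast$-isomorphism and
$\Phi(x)=a\Psi(x)a^{-1}$ for all $x\in S(\cM).$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cont}]
Real-linearity is immediate. If $\tau$ is a normal finite trace on $\cN,$ then
$\tau\circ\Psi$ defines a normal finite trace on the positive cone of $\cM,$ and
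$\Psi$ maps $V(\tau\circ\Psi,\varepsilon)$ onto $V(\tau,\varepsilon).$ So $\Psi$ is
continuous, and hence so is $\Phi=a\Psi(\cdot)a^{-1}.$
\end{proof}

\end{document}
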